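\documentclass[10pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\EE}{\mathbb{E}}
\newcommand{\OLA}{\textsc{OLA}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{[\![#1]\!]}

\title{Polynomial Lossy Kernels for Optimal Linear Arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study preprocessing for \textsc{Optimal Linear Arrangement}, the problem of ordering the vertices of a graph so as to minimize the total length of its edges, parameterized by the size $k$ of a vertex cover. Lokshtanov, Panolan, Ramanujan and Saurabh (STOC 2017) gave a $(1+\eps)$-approximate kernel of size exponential in $k$. They asked whether polynomial size is possible for some constant ratio, or even for every ratio above one. We answer both questions affirmatively, with a deterministic $(1+\eps)$-approximate kernel on $(k+1)^{O(1/\eps^2)}$ vertices. With randomization, we obtain size polynomial in both $k$ and $1/\eps$. For connected graphs, the randomized result extends to the smaller parameter vertex integrity. We also show that the loss is necessary: there is no exact polynomial kernel unless NP $\subseteq$ coNP/poly.
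\end{abstract}

\section{Introduction}

Let $G$ be a graph. A \emph{layout} of $G$ is a bijection $\sigma\colon V(G)\to\{1,\dots,|V(G)|\}$, and its \emph{value} is
\[
\val(\sigma)=\sum_{uv\in E(G)}|\sigma(u)-\sigma(v)|.
\]
\textsc{Optimal Linear Arrangement} (\OLA), also called \textsc{Minimum Linear Arrangement}, asks for a layout of minimum value. It is one of the classical NP-hard graph problems~\cite{GJS}. It can be approximated within a factor $O(\sqrt{\log n}\log\log n)$ on $n$-vertex graphs~\cite{CHKR,FL} (see~\cite{New} for recent progress), and Bonnet~\cite{Bonnet} recently proved that it is hard to approximate within every constant factor.

It is therefore natural to ask what preprocessing can achieve on structured inputs. A \emph{polynomial kernel} shrinks an instance, in polynomial time, to an equivalent one of size polynomial in a parameter. Lokshtanov, Panolan, Ramanujan and Saurabh~\cite{LPRS} introduced a version suited to optimization. In an \emph{$\alpha$-approximate kernel}, every $c$-approximate solution of the small instance can be turned into an $\alpha c$-approximate solution of the original. A problem with such kernels of polynomial size for every $\alpha>1$ has a \emph{polynomial-size approximate kernelization scheme} (PSAKS).

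One of the problems treated in~\cite{LPRS} is the following.
\begin{quote}
\textsc{OLA parameterized by vertex cover}\\
\emph{Input:} A graph $G$ and a vertex cover $X$ of $G$.\\
\emph{Parameter:} $k=|X|$.\\
\emph{Task:} Find a layout of $G$ of minimum value.
\end{quote}
Lokshtanov et al.\ gave a $(1+\eps)$-approximate kernel with $O(2^kk^4/\eps)$ vertices~\cite[Theorem~7]{LPRS}. They asked whether the problem has a constant-factor approximate kernel of polynomial size, or even a PSAKS. Their kernel scales down each class of vertices with a common neighbourhood. There may be $2^k$ such classes, so a polynomial kernel has to discard almost all of them.

We give a PSAKS, and we show that an exact polynomial kernel is unlikely to exist.

\subsection{Related work}

Layout problems parameterized by vertex cover were studied by Fellows et al.~\cite{FLMRS}. For \OLA, Fellows, Hermelin, Rosamond and Shachnai~\cite{FHRS} gave a fixed-parameter approximation scheme, and Lokshtanov~\cite{Lok} gave an exact fixed-parameter algorithm. Cygan et al.~\cite{CLPPS} ruled out a polynomial kernel for \textsc{Cutwidth} under the same parameter, by way of a hypergraph bisection problem. Our lower bound also passes through hypergraph bisection, with a different cost function.

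Several of our tools are standard. As in~\cite{FHRS,LPRS}, we use that the optimum is quadratic in the number of vertices. Grouping positions into buckets goes back at least to the approximation scheme of Arora, Frieze and Kaplan~\cite{AFK} for dense graphs, which also uses sampling. We round fractional placements with a common threshold, as in metric labelling on a line~\cite{CKNZ}, and then by passing to a basic solution, as in~\cite{LST}. Preserving low-order statistics with a small support is the method of Koller and Megiddo~\cite{KM}. Jansen and Pieterse~\cite{JP} use related linear algebra for exact kernels.

\subsection{Our results}

Throughout, $0<\eps\le1$, and we may assume that $1/\eps$ is an integer. All our algorithms run in time polynomial in the input size and $1/\eps$. Our main result answers the question of~\cite{LPRS}.

\begin{theorem}\label{thm:det}
\OLA{} parameterized by vertex cover has a deterministic $(1+\eps)$-approximate kernel whose output is an induced subgraph on $(k+1)^{O(1/\eps^2)}$ vertices. In particular, it has a PSAKS.
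\end{theorem}

The main step concerns a vertex outside the cover. Suppose its position is chosen by an arbitrary rule that sees only its degree and $O(1/\eps^2)$ random neighbours. We show that its expected true cost is at most $1+\eps$ times the cost estimated from these neighbours, even though the position depends on them. Consequently, the cost of arranging the graph around any placement of the cover is nearly determined by polynomially many statistics. A small subgraph with proportional statistics can be found by linear programming.

With randomization, the exponent no longer depends on $\eps$, and a smaller parameter suffices. The \emph{vertex integrity} of $G$ is the minimum, over $X\subseteq V(G)$, of $|X|$ plus the order of a largest component of $G-X$.

\begin{theorem}\label{thm:rand}
\OLA{} has a randomized $(1+\eps)$-approximate kernel with
\begin{enumerate}
\item $O(k^5\eps^{-2}\log(2k/\eps))$ vertices, given a vertex cover of size $k$;
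\item $O(t^{10}\eps^{-2}\log(2t/\eps))$ vertices, given a connected graph and a set $X$ witnessing vertex integrity at most $t$.
\end{enumerate}
\end{theorem}

Finally, the ratio in Theorem~\ref{thm:det} cannot be lowered to one.

\begin{theorem}\label{thm:lower}
Unless \textnormal{NP} $\subseteq$ \textnormal{coNP/poly}, the decision version of \OLA{} parameterized by vertex cover has no polynomial compression, and hence no polynomial kernel. This holds even for connected bipartite graphs.
\end{theorem}

\paragraph{Roadmap.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:overview} introduces a relaxation of \OLA{} and derives the three theorems from lemmas proved later. Section~\ref{sec:reductions} relates the relaxation to layouts and gives the hardness reductions. Sections~\ref{sec:det} and~\ref{sec:rand} construct the deterministic and the randomized kernel. Section~\ref{sec:discussion} lists open questions.

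\section{Preliminaries}\label{sec:prelim}

We write $[R]=\{1,\dots,R\}$, and $\ind{P}\in\{0,1\}$ for the truth value of $P$. For $x,y\in[R]$,
\begin{equation}\label{eq:thresholds}
|x-y|=\sum_{j=1}^{R-1}\bigl|\ind{x\le j}-\ind{y\le j}\bigr|.
\end{equation}
The minimum value of a layout of $G$ is $\opt(G)$.

\paragraph{Approximate Kernels.}
An \emph{$\alpha$-approximate kernel} for \OLA{} is a pair of polynomial-time algorithms. The \emph{reduction} maps an instance $(G,X)$ to an instance $(G',X')$ whose size is bounded in terms of the parameter. The \emph{lifting algorithm} receives both instances and a layout $\sigma'$ of $G'$, and returns a layout $\sigma$ of $G$. For every $c\ge1$, we require that
\[
\val(\sigma')\le c\opt(G')\quad\text{implies}\quad\val(\sigma)\le\alpha c\opt(G).
\]
In a \emph{randomized} kernel the reduction may use random bits. With probability at least $0.99$, its output must satisfy the requirement for all $\sigma'$ simultaneously.

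A \emph{polynomial compression} of a parameterized decision problem is a polynomial-time many-one reduction to any language, with output length polynomial in the parameter.

\begin{theorem}[Fortnow and Santhanam~\cite{FS}]\label{thm:fs}
\textsc{CNF-SAT} parameterized by the number of variables has no polynomial compression unless \textnormal{NP} $\subseteq$ \textnormal{coNP/poly}.
\end{theorem}

\paragraph{Hubs and Pieces.}
For $k,s\ge1$, a \emph{$(k,s)$-instance} is a pair $(G,X)$ with $X\subseteq V(G)$ and $|X|=k$, such that every component of $G-X$ has at most $s$ vertices and has a neighbour in $X$. We call the vertices of $X$ \emph{hubs} and the components of $G-X$ \emph{pieces}.

Let $\cQ$ be the set of pieces, $n=|V(G)\setminus X|$, and $\Delta=k+s$. Let $E_0$ be the set of edges with an end outside $X$. Every non-hub has degree at most $\Delta$, so $|E_0|\le\Delta n$.

\begin{observation}\label{obs:quadratic}
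Every $(k,s)$-instance satisfies $\opt(G)\ge|\cQ|^2/(4k)\ge n^2/(4ks^2)$.
\end{observation}
\begin{proof}
Choose one edge from each piece to $X$. In any layout, a hub meets at most two edges of any given length. Hence the $i$th shortest chosen edge has length at least $i/(2k)$. Sum over $i$ and use $n\le s|\cQ|$.
\end{proof}

\paragraph{Linear Programming and Concentration.}
An optimal vertex of a nonempty rational polytope can be found in polynomial time. If the polytope is given by $D$ equations and by bounds on individual variables, then at a vertex all but at most $D$ variables equal one of their bounds. We also use the following inequality.

\begin{theorem}[McDiarmid~\cite{McD}]\label{thm:mcd}
Let $f$ be a function of $m$ independent random variables that changes by at most $c$ when one variable is changed. Then $\Pr[|f-\EE f|>\beta]\le2\exp(-2\beta^2/(mc^2))$ for every $\beta>0$.
\end{theorem}

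\section{Kernels for Linear Arrangement}\label{sec:overview}

Fix a $(k,s)$-instance $(G,X)$, and put
\[
\delta=\eps/10,\qquad R=\lceil 24ks^2\Delta/\delta\rceil,\qquad n_0=2sR^2,\qquad L=2s\Delta R.
\]
We call the instance \emph{large} if $n\ge n_0$. In this case $n\ge kR$, since $R\ge k$. By Observation~\ref{obs:quadratic} and the choice of $R$,
\begin{equation}\label{eq:error}
6\Delta n\le\delta\,\frac Rn\opt(G).
\end{equation}

\subsection{A Relaxation}

We replace the line by $R$ buckets, each intended to hold $n/R$ vertices. A \emph{hub placement} is a map $p\colon X\to[R]$. Fix one, and consider a piece $Q$ and a map $x\in[R]^Q$.

The \emph{length} $\ell_Q(x)$ is the total length of the edges with an end in $Q$, when the hubs are placed by $p$ and the vertices of $Q$ by $x$. The \emph{imbalance} $b_Q(x)\in\mathbb{R}^{R-1}$ is given by
\[
b_Q(x)_j=|\{v\in Q:x_v\le j\}|-\frac{j|Q|}{R}.
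\]
For a probability distribution $\pi_Q$ on $[R]^Q$, let $\ell_Q(\pi_Q)$ and $b_Q(\pi_Q)$ denote the expectations.

\begin{definition}
For a weight vector $z\in\mathbb{R}_{\ge0}^{\cQ}$, let
\[
\Phi_p(z)=\min_{(\pi_Q)}\ \sum_{Q\in\cQ}z_Q\,\ell_Q(\pi_Q)+\Delta\,\Bigl\|\sum_{Q\in\cQ}z_Q\,b_Q(\pi_Q)\Bigr\|_1,
\]
where the minimum is over all choices of a distribution $\pi_Q$ for each piece.
\end{definition}

The second term pays for moving vertices out of overfull buckets. The instance itself corresponds to the all-ones vector $\one$.

\begin{lemma}\label{lem:basic}
The function $\Phi_p$ is convex. Moreover, $\Phi_p(\lambda z)=\lambda\Phi_p(z)$ for $\lambda\ge0$, and $|\Phi_p(z)-\Phi_p(z')|\le L\|z-z'\|_1$.
\end{lemma}
\begin{proof}
Homogeneity is immediate. Let $\pi$ and $\pi'$ be optimal for $z$ and $z'$. Use the distribution $(z_Q\pi_Q+z'_Q\pi'_Q)/(z_Q+z'_Q)$ for every piece with $z_Q+z'_Q>0$. By the triangle inequality, this shows $\Phi_p(z+z')\le\Phi_p(z)+\Phi_p(z')$, and convexity follows.

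Finally, $0\le\ell_Q\le s\Delta R$ and $\|b_Q\|_1\le sR$. Thus the objective is $L$-Lipschitz in $z$ for every fixed $\pi$, and so is its minimum.
\end{proof}

On large instances, the relaxation is accurate in both directions.

\begin{lemma}[Section~\ref{ssec:layouts}]\label{lem:relax}
The following hold for every large $(k,s)$-instance.
\begin{enumerate}[(a)]
\item Given a layout $\sigma$, one can compute in polynomial time a hub placement $p$ with $\Phi_p(\one)\le(1+\delta)\frac Rn\val(\sigma)$.
\item Given a hub placement $p$, one can compute in polynomial time a layout $\sigma$ with $(1-\delta)\frac Rn\val(\sigma)\le\Phi_p(\one)$.
\item Every hub placement $p$ satisfies $\Phi_p(\one)\ge R|\cQ|/(5ks)$.
\end{enumerate}
\end{lemma}

\subsection{Sparsifiers}

For $z\in\mathbb{Z}_{\ge0}^{\cQ}$, let $G_z$ consist of $G[X]$ and $z_Q$ copies of each piece $Q$, every copy attached to $X$ as $Q$ is.

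\begin{definition}
A vector $z\in\mathbb{Z}_{\ge0}^{\cQ}$ is a \emph{sparsifier} if $\|z\|_1\ge n_0$ and there is a $\lambda>0$ such that
\[
|\Phi_p(z)-\lambda\Phi_p(\one)|\le\delta\lambda\Phi_p(\one)\quad\text{for every hub placement }p.
\]
\end{definition}

\begin{lemma}\label{lem:lift}
Let $z$ be a sparsifier of a large instance. Given a layout $\sigma'$ of $G_z$ with $\val(\sigma')\le c\opt(G_z)$, one can compute in polynomial time a layout $\sigma$ of $G$ with $\val(\sigma)\le(1+\eps)c\opt(G)$.
\end{lemma}
\begin{proof}
The pair $(G_z,X)$ is a large $(k,s)$-instance, say with $n'$ non-hubs. Its relaxation at the all-ones vector equals $\Phi_p(z)$, because averaging the distributions of the copies of a piece does not change the objective.

Apply Lemma~\ref{lem:relax}(a) to $\sigma'$ to obtain $p$. Then apply Lemma~\ref{lem:relax}(b) to $p$ in $G$ to obtain $\sigma$. We have
\[
(1-\delta)^2\lambda\frac Rn\val(\sigma)\le(1-\delta)\lambda\Phi_p(\one)\le\Phi_p(z)\le(1+\delta)\frac R{n'}\,c\opt(G_z).
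\]
Let $p^*$ be the hub placement that Lemma~\ref{lem:relax}(a) gives for an optimal layout of $G$. By Lemma~\ref{lem:relax}(b) for $G_z$,
\[
(1-\delta)\frac R{n'}\opt(G_z)\le\Phi_{p^*}(z)\le(1+\delta)\lambda\Phi_{p^*}(\one)\le(1+\delta)^2\lambda\frac Rn\opt(G).
\]
Hence $\val(\sigma)\le\bigl(\frac{1+\delta}{1-\delta}\bigr)^3c\opt(G)$. As $\delta=\eps/10\le1/10$, the first factor is at most $e^{0.61\eps}\le1+\eps$.
\end{proof}

We construct sparsifiers in two ways.

\begin{lemma}[Section~\ref{sec:det}]\label{lem:det}
Let $s=1$, $r=\lceil72/\delta^2\rceil$, $D=k(k+1)^r$ and $m=2R^2D$. If $|\cQ|>m$, then a sparsifier $z\in\{0,1\}^{\cQ}$ with $\|z\|_1\le m+D$ can be computed deterministically in time polynomial in $n$.
\end{lemma}

\begin{lemma}[Section~\ref{sec:rand}]\label{lem:rand}
Let $m=2\Delta R^2\lceil\log_2R\rceil$, and suppose $|\cQ|>m$. Draw $m$ pieces independently and uniformly, and let $z_Q$ count how often $Q$ is drawn. Then $z$ is a sparsifier with probability at least $0.99$.
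\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:det} and~\ref{thm:rand}]
The case $X=\emptyset$ is trivial. If $X$ is a vertex cover, delete the isolated vertices outside $X$. This preserves the optimum, and the lifting algorithm appends them to the layout at no cost. What remains is a $(k,1)$-instance. In Theorem~\ref{thm:rand}(2), connectivity ensures that the input is a $(k,s)$-instance with $k+s\le t$, unless $V(G)=X$ and there is nothing to do.

Take $m$ from Lemma~\ref{lem:det} or Lemma~\ref{lem:rand}, respectively. If $|\cQ|\le m$, output the instance as it is. Otherwise it is large, because $m\ge n_0$. Compute $z$, output $(G_z,X)$, and lift solutions by Lemma~\ref{lem:lift}.

For $s=1$ we have $R=O(k^2/\eps)$. The deterministic output is an induced subgraph with at most $k+m+D=(k+1)^{O(1/\eps^2)}$ vertices. The randomized output has at most $k+sm$ vertices, which is $O(k^5\eps^{-2}\log(2k/\eps))$ for $s=1$. In general $R=O(t^4/\eps)$, which gives $O(t^{10}\eps^{-2}\log(2t/\eps))$.
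\end{proof}

\subsection{Exact Kernels}

The lower bound uses the following intermediate problem.
\begin{quote}
\textsc{Minority Bisection}\\
\emph{Input:} A set $U$ of size $2a$, a nonempty list $\cE$ of nonempty subsets of $U$ (with repetitions allowed), and an integer $B\ge0$ in unary.\\
\emph{Parameter:} $a$.\\
\emph{Question:} Is there a set $A\subseteq U$ with $|A|=a$ such that $\cut(A):=\sum_{e\in\cE}\min\{|e\cap A|,|e\setminus A|\}$ is at most $B$?
\end{quote}

\begin{lemma}[Section~\ref{ssec:sat}]\label{lem:sat}
There is a polynomial-time reduction from \textsc{CNF-SAT} with $\nu$ variables to \textsc{Minority Bisection} with $a=2\nu$.
\end{lemma}

\begin{lemma}[Section~\ref{ssec:stars}]\label{lem:bisection}
There is a polynomial-time reduction from \textsc{Minority Bisection} to the decision version of \OLA{} on connected bipartite graphs with a given vertex cover of size $2a+1$.
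\end{lemma}

Composing these reductions with a polynomial compression of \OLA{} gives a polynomial compression of \textsc{CNF-SAT}. Thus Theorem~\ref{thm:lower} follows from Theorem~\ref{thm:fs}.

\section{Reductions}\label{sec:reductions}

\subsection{Layouts and Placements}\label{ssec:layouts}

Fix a large instance. A \emph{placement} is a map $x\colon V(G)\to[R]$. Let $n_j(x)$ be the number of non-hubs $v$ with $x_v\le j$, and let
\[
F(x)=\sum_{uv\in E_0}|x_u-x_v|+\Delta\sum_{j=1}^{R-1}\Bigl|n_j(x)-\frac{jn}{R}\Bigr|.
\]
This is the objective of $\Phi_p(\one)$ for $p=x|_X$ when each $\pi_Q$ is concentrated on $x|_Q$. In particular, $\Phi_p(\one)\le F(x)$.

\begin{lemma}\label{lem:sort}
Given a placement $x$, one can compute in polynomial time a layout $\sigma$ with $\frac Rn\val(\sigma)\le F(x)+5\Delta n$.
\end{lemma}
\begin{proof}
Sort the non-hubs by $x$. For a non-hub $v$, let $\rho(v)\in[n]$ be its rank and put $y_v=\lceil\rho(v)R/n\rceil$. For a hub $u$, put $\rho(u)=\lceil x_un/R\rceil$ and $y_u=x_u$. Then $|\frac Rn\rho(v)-y_v|\le1$ for every vertex $v$.

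Let $\sigma$ order all vertices by $\rho$, breaking ties arbitrarily. The non-hubs have distinct ranks and there are $k$ hubs, so $|\sigma(u)-\sigma(v)|\le|\rho(u)-\rho(v)|+k$. Since $n\ge kR$, this gives
\begin{equation}\label{eq:sort}
\frac Rn|\sigma(u)-\sigma(v)|\le|y_u-y_v|+3.
\end{equation}

For each $j$, the non-hubs with $x_v\le j$ and those with $y_v\le j$ both form prefixes of the sorted order. Also $n_j(y)=\lfloor jn/R\rfloor$. By~\eqref{eq:thresholds},
\[
\sum_{v\notin X}|x_v-y_v|=\sum_{j=1}^{R-1}|n_j(x)-n_j(y)|\le\sum_{j=1}^{R-1}\Bigl|n_j(x)-\frac{jn}{R}\Bigr|+R.
\]
Non-hubs have degree at most $\Delta$, so $\sum_{uv\in E_0}|y_u-y_v|\le F(x)+\Delta R$. By~\eqref{eq:sort}, the edges of $E_0$ contribute at most $F(x)+\Delta R+3\Delta n\le F(x)+4\Delta n$ to $\frac Rn\val(\sigma)$. There are at most $k^2/2$ other edges, each of length at most $2n$. They contribute at most $k^2R\le\Delta n$.
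\end{proof}

\begin{lemma}\label{lem:round}
Given a hub placement $p$, one can compute in polynomial time a placement $x$ extending $p$ with $F(x)\le\Phi_p(\one)+\Delta n$.
\end{lemma}
\begin{proof}
For every non-hub $v$, take variables $0\le y_{v,1}\le\dots\le y_{v,R}=1$. For every hub $u$, fix $y_{u,j}=\ind{p(u)\le j}$. Minimize
\[
\sum_{uv\in E_0}\sum_{j=1}^{R-1}|y_{u,j}-y_{v,j}|+\Delta\sum_{j=1}^{R-1}\Bigl|\sum_{v\notin X}y_{v,j}-\frac{jn}{R}\Bigr|.
\]
This can be written as a linear program of polynomial size, since $R\le n$. Its optimum is at most $\Phi_p(\one)$. To see this, take optimal distributions for $\Phi_p(\one)$, set $y_{v,j}=\Pr[x_v\le j]$, and use~\eqref{eq:thresholds}.

Let $y$ be an optimal solution. Choose $\theta$ uniformly in $(0,1]$ and put $x_v=\min\{j:y_{v,j}\ge\theta\}$. Then $x$ extends $p$, and $x_v\le j$ holds exactly when $y_{v,j}\ge\theta$. Therefore $\Pr[x_v\le j]=y_{v,j}$ and $\EE|x_u-x_v|=\sum_j|y_{u,j}-y_{v,j}|$. The distributions $\pi_Q$ of $x|_Q$ thus have objective value at most $\Phi_p(\one)$. Each has at most $sR$ support points and can be listed explicitly.

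Now minimize $\sum_Q\ell_Q(\pi_Q)$ over distributions on these supports, keeping the vector $\sum_Qb_Q(\pi_Q)$ fixed. This linear program has nonnegative variables and $|\cQ|+R-1$ equations. An optimal vertex has at most $|\cQ|+R-1$ nonzero variables, and each piece accounts for at least one. Hence fewer than $R$ pieces use more than one support point.

Give each of these pieces an arbitrary support point. For one piece, this changes $\ell_Q$ by at most $s\Delta R$ and each coordinate of $b_Q$ by at most $s$, so it increases the objective by at most $L$. The total increase is at most $RL=\Delta n_0\le\Delta n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:relax}]
For (a), let $\rho(v)=\max\{1,|\{u\notin X:\sigma(u)\le\sigma(v)\}|\}$. This map is a bijection from the non-hubs to $[n]$, and $|\rho(u)-\rho(v)|\le|\sigma(u)-\sigma(v)|$ for all $u,v$. Put $x_v=\lceil\rho(v)R/n\rceil$ and $p=x|_X$. Then $|x_u-x_v|\le\frac Rn|\sigma(u)-\sigma(v)|+1$ and $n_j(x)=\lfloor jn/R\rfloor$. Using~\eqref{eq:error},
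\[
\Phi_p(\one)\le F(x)\le\frac Rn\val(\sigma)+\Delta n+\Delta R\le(1+\delta)\frac Rn\val(\sigma).
\]

For (b), Lemmas~\ref{lem:round} and~\ref{lem:sort} give a layout $\sigma$ with $\frac Rn\val(\sigma)\le\Phi_p(\one)+6\Delta n$. By~\eqref{eq:error}, the last term is at most $\delta\frac Rn\val(\sigma)$.

For (c), combine (b) with Observation~\ref{obs:quadratic} and $n\le s|\cQ|$ to get
\[
\Phi_p(\one)\ge(1-\delta)\frac Rn\cdot\frac{|\cQ|^2}{4k}\ge\frac{R|\cQ|}{5ks}.\qedhere
\]
\end{proof}

\subsection{Hardness of Minority Bisection}\label{ssec:sat}

Notation in this subsection and the next is independent of the relaxation.

\begin{proof}[Proof of Lemma~\ref{lem:sat}]
Let the formula have variables $x_1,\dots,x_\nu$ and $\mu\ge1$ clauses. We may assume that no clause is empty or mentions a variable twice. Replace each clause $l_1\lor\dots\lor l_w$ by the conjunctions $\bar l_1\land\dots\land\bar l_{i-1}\land l_i$ for $i\in[w]$. We call them \emph{terms} and view them as sets of literals. An assignment satisfies exactly one term of each satisfied clause, and no term of any other clause. Let $W$ be the total size of all terms.

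Put $U=\{x_i,\bar x_i,t_i,f_i:i\in[\nu]\}$, so that $a=2\nu$. Let $P$ consist of the pairs $\{x_i,\bar x_i\}$ and $\{t_i,f_j\}$ for all $i,j\in[\nu]$. The list $\cE$ contains
\begin{enumerate}
\item $W+1$ copies of every two-element subset of $U$ that is not in $P$;
\item for every term $T$, the set $T\cup\{f_1,\dots,f_{|T|-1}\}$ and the pairs $\{l,t_1\}$ for $l\in T$.
\end{enumerate}
Set $B=(W+1)(a^2-|P|)+W-\mu$.

Every bisection of $U$ separates exactly $a^2$ pairs. If it fails to separate some pair of $P$, then the sets of the first kind cost at least $(W+1)(a^2-|P|+1)>B$. Otherwise they cost exactly $(W+1)(a^2-|P|)$. In the latter case, all $t_i$ lie on one side and all $f_i$ on the other, and the literals on the side of $t_1$ form an assignment. Every assignment arises in this way.

Consider such a bisection and a term $T$ of size $w$ with $j$ true literals. Its first set costs $\min\{j,2w-1-j\}=j-\ind{j=w}$, and its pairs cost $w-j$. Together they cost $w-\ind{j=w}$. So the sets of the second kind cost $W$ minus the number of satisfied clauses. The total is at most $B$ exactly when all $\mu$ clauses are satisfied.
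\end{proof}

\subsection{From Bisections to Layouts}\label{ssec:stars}

We use large stars to keep the hubs at prescribed distances. A layout of a star forest whose stars have odd order is \emph{ideal} if every star occupies an interval with its centre in the middle.

\begin{lemma}\label{lem:stars}
Consider a layout of a star forest with centres at positions $p_1<\dots<p_h$, where the $i$th star has $2m_i+1$ vertices and $m_i\ge M$. Let $p_1^*,\dots,p_h^*$ be the positions of the centres in an ideal layout with the same order of centres. Put
\[
Z=\sum_i m_i(m_i+1),\qquad T=\min\{M,\max_i|p_i-p_i^*|\}.
\]
Then the layout has value at least $Z+T^2$. Every ideal layout has value $Z$.
\end{lemma}
\begin{proof}
The last claim is immediate. Let $S_i$ be the total order of the first $i$ stars, with $S_0=0$. Then $p_i^*=S_{i-1}+m_i+1$. Let $\kappa(t)$ be the number of edges leaving the first $t$ positions, so that the value of the layout is $\sum_{t=0}^{S_h}\kappa(t)$.

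Suppose the first $t$ positions contain exactly $i$ centres. Every vertex in the symmetric difference of this prefix and the union of the first $i$ stars is a leaf whose edge leaves the prefix. Hence $\kappa(t)\ge|t-S_i|$. In particular, $\kappa(t)\ge\phi(t):=\min_i|t-S_i|$, and $\sum_t\phi(t)=Z$.

After reversing the layout if necessary, some $i$ satisfies $p_i\ge p_i^*+T$. Let $t=p_i^*+j$ with $0\le j<T$. The first $t$ positions contain at most $i-1$ centres, so $\kappa(t)\ge t-S_{i-1}=m_i+1+j$. On the other hand, $\phi(t)\le S_i-t=m_i-j$. The value therefore exceeds $Z$ by at least $\sum_{j<T}(2j+1)=T^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bisection}]
Given $(U,\cE,B)$, define the polynomially bounded integers
\begin{gather*}
q_0=\sum_{e\in\cE}|e|,\qquad H=2aq_0+1,\qquad K=H(B+1),\qquad q=q_0+4aK,\\
Y=Ka(H+a)+HB+aq_0,\qquad M=3Y+q^2+1,\qquad w=2M+1.
\end{gather*}
Then $w\ge2q^2$. Also $M^2>wY+q^2$, because $w\le3M$. Construct $G$ as follows.
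\begin{enumerate}
\item Make each $u\in U$ the centre of a star on $w$ vertices. Add a new vertex $c$ and make it the centre of a star on $Hw$ vertices.
\item For each $u\in U$, add $K$ vertices adjacent to $u$ and $c$.
\item For each $e\in\cE$, add a vertex with neighbourhood $e$.
\end{enumerate}
We call the vertices added in the last two steps \emph{connectors}. They meet $q$ edges in total, so there are at most $q$ of them. The graph is connected and bipartite, with vertex cover $U\cup\{c\}$. Let $Z$ be the value of an ideal layout of the star forest. We claim that $(U,\cE,B)$ is a yes-instance if and only if
\[
\opt(G)\le Z+wY+q^2.
\]

Consider first an ideal layout of the star forest with centre positions $p^*$. Let $A\subseteq U$ be the set of centres to the left of $c$. The $i$th centre on either side of $c$ is at distance $w((H-1)/2+i)$ from $c$. Summing over both sides gives
\begin{equation}\label{eq:balance}
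\sum_{u\in U}|p_u^*-p_c^*|=w\bigl(a(H+a)+(|A|-a)^2\bigr).
\end{equation}

For one direction, let $|A|=a$ and $\cut(A)\le B$, and take such an ideal layout. Insert every connector immediately to the left or right of the star of $c$, on a side containing at least half of its neighbours in $U$. No star edge becomes longer.

Measure the connector edges for now in the coordinates of the star forest, with the connectors at $p_c^*\pm Hw/2$. A connector between $u$ and $c$ costs $|p_u^*-p_c^*|$. For the connector of a set $e$, an edge to the near side has length at most $aw$, and an edge to the far side has length at most $aw+Hw$. By~\eqref{eq:balance}, the total is at most $Kwa(H+a)+HwB+awq_0=wY$. The insertions add at most $q$ to the length of each of the $q$ connector edges. Thus $\opt(G)\le Z+wY+q^2$.

For the other direction, let $\val(\sigma)\le Z+wY+q^2$. For a vector $p$ of centre positions, define
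\[
g(p)=\sum_{\text{connectors }v}\ \min_{x\in\mathbb{R}}\sum_{u\in N(v)}|x-p_u|.
\]
Map each vertex $v$ to the number of non-connectors $u$ with $\sigma(u)\le\sigma(v)$. This map increases no distance, and it restricts to a layout of the star forest. Let $p$, $p^*$ and $T$ be as in Lemma~\ref{lem:stars} for that layout. Then $\val(\sigma)\ge Z+T^2+g(p)$.

Since $M^2>wY+q^2$, we have $T<M$, and so $\|p-p^*\|_\infty=T$. Therefore
\[
g(p^*)\le g(p)+qT\le wY+q^2+qT-T^2\le wY+2q^2\le w(Y+1).
\]
Let $A$ be the set of centres to the left of $c$. Under $p^*$, centres on opposite sides of $c$ are at distance at least $Hw$. Pairing such centres shows that the connector of $e$ contributes at least $Hw\min\{|e\cap A|,|e\setminus A|\}$ to $g(p^*)$. With~\eqref{eq:balance}, we obtain
\[
g(p^*)\ge Kw\bigl(a(H+a)+(|A|-a)^2\bigr)+Hw\cut(A).
\]
The two bounds on $g(p^*)$ give
\[
K(|A|-a)^2+H\cut(A)\le HB+aq_0+1<H(B+1)=K.
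\]
Hence $|A|=a$ and $\cut(A)\le B$.
\end{proof}

\section{Deterministic Sparsifiers}\label{sec:det}

We now prove Lemma~\ref{lem:det}. Here $s=1$, and we identify each piece with its vertex. For a fixed hub placement $p$, we have $\ell_v(x)=\sum_{u\in N(v)}|x-p(u)|$. Let $r=\lceil72/\delta^2\rceil$ and $\gamma=\sqrt{8/r}\le\delta/3$.

\subsection{Sketching a Neighbourhood}

A \emph{sketch} is a tuple $\tau=(d,u_1,\dots,u_r)\in[k]\times X^r$. Its \emph{estimated length} at $x\in[R]$ is
\[
\hat\ell_\tau(x)=\frac dr\sum_{i=1}^r|x-p(u_i)|.
\]
In a \emph{random sketch of $v$}, we take $d=\deg(v)$ and draw $u_1,\dots,u_r$ independently and uniformly from $N(v)$. Random sketches occur only in the analysis.

For fixed $x$ we have $\EE\hat\ell_\tau(x)=\ell_v(x)$. The next lemma shows that little is lost if $x$ is chosen after seeing $\tau$. It is essential that the error is multiplicative and independent of $k$ and $R$, since $r$ appears in the exponent of the kernel size.

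\begin{lemma}\label{lem:sketch}
Let $\tau$ be a random sketch of $v$, and let $x\in[R]$ be any random variable, possibly depending on $\tau$. Then $(1-\gamma)\EE\ell_v(x)\le\EE\hat\ell_\tau(x)$.
\end{lemma}
\begin{proof}
Let $d=\deg(v)$. For $j\in[R]$, let $a_j$ be the fraction of neighbours $u$ of $v$ with $p(u)\le j$. Let $\hat a_j$ be the corresponding fraction among $u_1,\dots,u_r$. By~\eqref{eq:thresholds},
\[
\ell_v(x)=d\sum_{j=1}^{R-1}\bigl|\ind{x\le j}-a_j\bigr|,\qquad
\hat\ell_\tau(x)=d\sum_{j=1}^{R-1}\bigl|\ind{x\le j}-\hat a_j\bigr|.
\]
Let $x^*$ be the least $j$ with $a_j\ge1/2$. This is a median of the true neighbourhood and does not depend on $\tau$. For every $j$ we have $|\ind{x^*\le j}-a_j|=\min\{a_j,1-a_j\}$, so $x^*$ minimizes $\ell_v$.

Let $J$ be the set of $j\in[R-1]$ with $\ind{x\le j}\ne\ind{x^*\le j}$. Each $j\in J$ contributes $d\max\{a_j,1-a_j\}\ge d/2$ to $\ell_v(x)$. Hence
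\begin{equation}\label{eq:J}
d|J|\le2\ell_v(x).
\end{equation}

Write $g=\ell_v-\hat\ell_\tau$. When we move from $x^*$ to $x$, the $j$th summand of $g$ changes by $\pm2d(a_j-\hat a_j)$ if $j\in J$, and is unchanged otherwise. The inequality $2|y|\le\gamma/4+4y^2/\gamma$ and~\eqref{eq:J} give
\begin{equation}\label{eq:pointwise}
g(x)\le g(x^*)+2d\sum_{j\in J}|a_j-\hat a_j|
\le g(x^*)+\frac\gamma2\,\ell_v(x)+\frac{4d}{\gamma}\sum_{j=1}^{R-1}(a_j-\hat a_j)^2.
\end{equation}
This holds for every outcome, and the last sum does not involve $x$.

We have $\EE g(x^*)=0$, because $x^*$ is fixed. Moreover, $\EE(a_j-\hat a_j)^2=a_j(1-a_j)/r\le\min\{a_j,1-a_j\}/r$. So the last term of~\eqref{eq:pointwise} has expectation at most
\[
\frac{4}{\gamma r}\,\ell_v(x^*)=\frac\gamma2\,\ell_v(x^*)\le\frac\gamma2\EE\ell_v(x).
\]
Taking expectations in~\eqref{eq:pointwise} yields $\EE g(x)\le\gamma\EE\ell_v(x)$, as required.
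\end{proof}

\subsection{Matching Moments}

For $d\in[k]$ and $S\subseteq X$ with $|S|\le r$, including $S=\emptyset$, define the \emph{moment}
\[
M_{d,S}(z)=\sum_{v\,:\,\deg(v)=d,\ S\subseteq N(v)}z_v.
\]
There are at most $D=k(k+1)^r$ moments, and they do not depend on the hub placement.

\begin{lemma}\label{lem:moments}
If $z,z'\in\mathbb{R}_{\ge0}^{\cQ}$ have the same moments, then $(1-\gamma)\Phi_p(z)\le\Phi_p(z')$ for every hub placement $p$.
\end{lemma}
\begin{proof}
Let $P_v(\tau)$ be the probability that a random sketch of $v$ equals $\tau=(d,u_1,\dots,u_r)$. It is $d^{-r}$ if $\deg(v)=d$ and $\{u_1,\dots,u_r\}\subseteq N(v)$, and zero otherwise. Since the moments agree, we may define
\[
w(\tau)=\sum_vz_vP_v(\tau)=\sum_vz'_vP_v(\tau).
\]
Let $(\pi'_v)$ attain $\Phi_p(z')$. We transfer this solution to $z$ through the sketches. Define distributions on $[R]$ by
\[
\eta_\tau=\frac1{w(\tau)}\sum_vz'_vP_v(\tau)\,\pi'_v,\qquad
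\pi_v=\sum_\tau P_v(\tau)\,\eta_\tau,
\]
where $\eta_\tau$ is arbitrary if $w(\tau)=0$. Then
\[
\sum_vz_v\pi_v=\sum_\tau w(\tau)\eta_\tau=\sum_vz'_v\pi'_v.
\]
The imbalance $b_v(x)_j=\ind{x\le j}-j/R$ does not depend on $v$. Hence the imbalance term of the objective is the same for $(z,\pi)$ and $(z',\pi')$.

It remains to compare the lengths. A sample from $\pi_v$ is obtained by drawing a random sketch $\tau$ of $v$ and then drawing $x$ from $\eta_\tau$. Extend $\hat\ell_\tau$ to distributions by taking expectations. By Lemma~\ref{lem:sketch},
\begin{align*}
(1-\gamma)\sum_vz_v\,\ell_v(\pi_v)
&\le\sum_vz_v\sum_\tau P_v(\tau)\,\hat\ell_\tau(\eta_\tau)
=\sum_\tau w(\tau)\,\hat\ell_\tau(\eta_\tau)\\
&=\sum_vz'_v\sum_\tau P_v(\tau)\,\hat\ell_\tau(\pi'_v)
=\sum_vz'_v\,\ell_v(\pi'_v).
\end{align*}
The last equality holds because the estimate is unbiased at every fixed position. Adding the common nonnegative imbalance term proves the lemma.
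\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:det}]
The instance is large, since $n=|\cQ|>m\ge n_0$. Let $\lambda=m/n$, and consider the polytope of all vectors in $[0,1]^{\cQ}$ with the same moments as $\lambda\one$. It contains $\lambda\one$ and is defined by at most $D<n$ equations. We can therefore compute a vertex $z'$ in time polynomial in $n$. At most $D$ coordinates of $z'$ are fractional. Summing the equations for $S=\emptyset$ shows that $\|z'\|_1=m$.

Obtain $z$ by rounding $z'$ up. Then $z\in\{0,1\}^{\cQ}$, $\|z-z'\|_1\le D$, and $n_0\le m\le\|z\|_1\le m+D$.

Fix a hub placement $p$. Applying Lemma~\ref{lem:moments} to $z'$ and $\lambda\one$ in both orders gives
\[
|\Phi_p(z')-\lambda\Phi_p(\one)|\le\frac{\gamma}{1-\gamma}\,\lambda\Phi_p(\one)\le\frac\delta2\,\lambda\Phi_p(\one).
\]
By Lemma~\ref{lem:relax}(c), we have $\lambda\Phi_p(\one)\ge mR/(5k)$. Since $m\ge RD\ge24k\Delta D/\delta$, Lemma~\ref{lem:basic} gives
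\[
|\Phi_p(z)-\Phi_p(z')|\le2\Delta RD\le\frac\delta2\cdot\frac{mR}{5k}\le\frac\delta2\,\lambda\Phi_p(\one).
\]
Adding the two bounds shows that $z$ is a sparsifier.
\end{proof}

\section{Sparsifiers by Sampling}\label{sec:rand}

We return to general $s$. Convexity of $\Phi_p$ lets us take a union bound over hub placements only, rather than over all solutions of the relaxation.

\begin{proof}[Proof of Lemma~\ref{lem:rand}]
We have $\|z\|_1=m\ge n_0$, and the instance is large. Put $\lambda=m/|\cQ|$ and $\beta=\delta mR/(10ks)$, and fix a hub placement $p$. By Lemma~\ref{lem:relax}(c),
\begin{equation}\label{eq:beta}
2\beta\le\delta\lambda\Phi_p(\one).
\end{equation}

We first estimate the expectation of $\Phi_p(z)$. Since $\EE z=\lambda\one$, Lemma~\ref{lem:basic} and Jensen's inequality give $\EE\Phi_p(z)\ge\lambda\Phi_p(\one)$.

For an upper bound, let $(\pi_Q)$ attain $\Phi_p(\one)$ and use the same distributions for $z$. The expected length term is $\lambda\sum_Q\ell_Q(\pi_Q)$. Each coordinate of $\sum_Qz_Qb_Q(\pi_Q)$ is a sum of $m$ independent variables of absolute value at most $s$. Its expected absolute deviation from its mean is thus at most $s\sqrt m$. Hence
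\[
\EE\Phi_p(z)\le\lambda\Phi_p(\one)+\Delta Rs\sqrt m\le\lambda\Phi_p(\one)+\beta,
\]
where the last step uses $\sqrt m\ge R\ge10ks^2\Delta/\delta$.

By Lemma~\ref{lem:basic}, changing one draw changes $\Phi_p(z)$ by at most $2L=4s\Delta R$. Theorem~\ref{thm:mcd} and $R\ge24ks^2\Delta/\delta$ give
\[
\Pr\bigl[|\Phi_p(z)-\EE\Phi_p(z)|>\beta\bigr]
\le2\exp\Bigl(-\frac{\delta^2m}{800k^2s^4\Delta^2}\Bigr)
\le2\exp\Bigl(-\frac{0.72\,m}{R^2}\Bigr)
\le2R^{-2\Delta}.
\]
There are $R^k$ hub placements, and $2R^{k-2\Delta}\le2R^{-3}<0.01$. So with probability at least $0.99$, every $p$ satisfies $|\Phi_p(z)-\lambda\Phi_p(\one)|\le2\beta$. By~\eqref{eq:beta}, $z$ is then a sparsifier.
\end{proof}

\section{Discussion}\label{sec:discussion}

Assuming NP $\not\subseteq$ coNP/poly, \OLA{} parameterized by vertex cover has no exact polynomial kernel, while it has a polynomial $\alpha$-approximate kernel for every $\alpha>1$. We have not tried to optimize the exponents or constants.

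Two gaps remain between our deterministic and randomized results. First, we do not know a deterministic kernel of size polynomial in both $k$ and $1/\eps$. The direct derandomization of Lemma~\ref{lem:rand} would have to track all $R^k$ hub placements. Second, our result for vertex integrity is only randomized. A piece with several vertices can be spread along the line, so its cost is no longer a sum of distances from one point, and Lemma~\ref{lem:sketch} does not apply. An analogue of that lemma for larger pieces would be a natural route to a deterministic scheme.

\begin{thebibliography}{99}
\small
\bibitem{AFK} S.~Arora, A.~Frieze and H.~Kaplan. A new rounding procedure for the assignment problem with applications to dense graph arrangement problems. \emph{Mathematical Programming} 92, 2002.

\bibitem{Bonnet} \'E.~Bonnet. Constant-factor hardness of treewidth and related parameters. arXiv:2612.04558, 2026.

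\bibitem{CHKR} M.~Charikar, M.~T.~Hajiaghayi, H.~Karloff and S.~Rao. $\ell_2^2$ spreading metrics for vertex ordering problems. \emph{Algorithmica} 56, 2010.

\bibitem{CKNZ} C.~Chekuri, S.~Khanna, J.~Naor and L.~Zosin. A linear programming formulation and approximation algorithms for the metric labeling problem. \emph{SIAM Journal on Discrete Mathematics} 18, 2005.

\bibitem{CLPPS} M.~Cygan, D.~Lokshtanov, M.~Pilipczuk, M.~Pilipczuk and S.~Saurabh. On cutwidth parameterized by vertex cover. \emph{Algorithmica} 68, 2014.

\bibitem{FL} U.~Feige and J.~R.~Lee. An improved approximation ratio for the minimum linear arrangement problem. \emph{Information Processing Letters} 101, 2007.

\bibitem{FHRS} M.~R.~Fellows, D.~Hermelin, F.~A.~Rosamond and H.~Shachnai. Tractable parameterizations for the minimum linear arrangement problem. \emph{ACM Transactions on Computation Theory} 8, 2016.

\bibitem{FLMRS} M.~R.~Fellows, D.~Lokshtanov, N.~Misra, F.~A.~Rosamond and S.~Saurabh. Graph layout problems parameterized by vertex cover. In \emph{ISAAC}, 2008.

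\bibitem{FS} L.~Fortnow and R.~Santhanam. Infeasibility of instance compression and succinct PCPs for NP. \emph{Journal of Computer and System Sciences} 77, 2011.

\bibitem{GJS} M.~R.~Garey, D.~S.~Johnson and L.~Stockmeyer. Some simplified NP-complete graph problems. \emph{Theoretical Computer Science} 1, 1976.

\bibitem{JP} B.~M.~P.~Jansen and A.~Pieterse. Optimal sparsification for some binary CSPs using low-degree polynomials. \emph{ACM Transactions on Computation Theory} 11, 2019.

\bibitem{KM} D.~Koller and N.~Megiddo. Constructing small sample spaces satisfying given constraints. \emph{SIAM Journal on Discrete Mathematics} 7, 1994.

\bibitem{LST} J.~K.~Lenstra, D.~B.~Shmoys and \'E.~Tardos. Approximation algorithms for scheduling unrelated parallel machines. \emph{Mathematical Programming} 46, 1990.

\bibitem{Lok} D.~Lokshtanov. Parameterized integer quadratic programming: variables and coefficients. arXiv:1511.00310, 2015.

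\bibitem{LPRS} D.~Lokshtanov, F.~Panolan, M.~S.~Ramanujan and S.~Saurabh. Lossy kernelization. In \emph{STOC}, 2017. Full version: arXiv:1604.04111.

\bibitem{McD} C.~McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics}, 1989.

\bibitem{New} Approximating static and offline dynamic minimum linear arrangement. arXiv:2612.36378, 2026.
\end{thebibliography}

\end{document}
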